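\documentclass[a4paper, 10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[UKenglish]{babel}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\Q}{\operatorname{Q}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\kat}{\operatorname{kat}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\tD}{\widetilde\Delta}

\theoremstyle{plain}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{corollaryc}{Corollary C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
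\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\title{Linearisation up to Isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a finite-dimensional theory $T$, consider a definable abelian group which is irreducible under two commuting rings of quasi-endomorphisms, one infinite and the other of cardinality greater than $|T|$. We prove that it is isogenous to a vector space over a definable field, on which both rings act linearly. Commutation is only required up to finite error, and neither connectedness nor invariance is assumed. Both cardinality bounds are optimal. The linearisation theorems of Deloro--Wagner and Invitti for sharply commuting endogenies follow.
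\end{abstract}

\keywords{linearisation, finite-dimensional theory, quasi-endomorphism, endogeny, isogeny}
\subjclass[2020]{03C60, 03C45, 20K30}

\maketitle

\begin{flushright}
\begin{minipage}{.45\textwidth}
\small
\emph{Rien de plus cher que la chanson grise\\
O\`u l'Ind\'ecis au Pr\'ecis se joint.}

\hfill Art po\'etique
\end{minipage}
\end{flushright}

\section*{Introduction}

This paper concerns irreducible bi-modules, in a finite-dimensional theory, whose structure is only given up to finite error. A \emph{quasi-endomorphism} of a definable abelian group $A$ is a definable homomorphism from a subgroup of finite index of $A$ to a quotient of $A$ by a finite subgroup, its \emph{katakernel}. It is an \emph{endogeny} if it is defined everywhere. Modulo commensurability of graphs, quasi-endomorphisms form a ring $\Q(A)$.

Deloro and Wagner \cite{DW} linearised, modulo a finite subgroup, a virtually connected group which is irreducible under two invariant prerings of endogenies, one essentially infinite and the other essentially unbounded. Invitti \cite{Inv} removed the connectedness assumption. Both theorems require \emph{sharp} commutation: the image of $\gamma\delta-\delta\gamma$ must lie in the sum of the katakernels of $\gamma$ and $\delta$. This condition depends on the choice of representatives, and need not pass to invariant subgroups. The natural hypothesis, commutation in $\Q(A)$, is set aside in \cite[\S1.4]{DW} as too weak.

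It is indeed too weak if one may only factor out a finite subgroup. We show that it suffices once finite covers are allowed as well.

\begin{theorema}
In a finite-dimensional theory $T$, let $A$ be a definable abelian group, and let $\Gamma$ and $\Delta$ be commuting subrings of $\Q(A)$ such that $A$ is $(\Gamma,\Delta)$-minimal. Suppose that $|\Gamma|>|T|$ and that $\Delta$ is infinite. Then there are an infinite definable field $\bK$ and an isogeny from $A$ to some $\bK^n$ under which all elements of $\Gamma\cup\Delta$ become $\bK$-linear maps.
\end{theorema}

\begin{remark*}
An isogeny is an isomorphism up to finite error (Section~\ref{s:category}). Our notion of minimality follows from that of \cite{DW} and from that of \cite{Inv} (Section~\ref{s:minimality}). The rings need not be invariant in the model-theoretic sense, and in a countable language it is enough that $\Gamma$ be uncountable. Neither cardinality hypothesis can be weakened, and the isogeny cannot be taken to be a quotient map (Section~\ref{s:optimal}).
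\end{remark*}

The field will be the centre of the centraliser of $\Delta$. At first it only acts up to finite error, and the main difficulty is to correct this action. No minimality is needed for that step.

\begin{theoremb}
In a finite-dimensional theory, let $\bK$ be an infinite definable field, $A$ a definable abelian group, and $\rho\colon\bK\to\Q(A)$ a ring homomorphism represented by a uniformly definable family $(\rho_t)_{t\in\bK}$. Then there is an isogeny from $A$ to some $\bK^n$ under which $\rho$ becomes scalar multiplication.
\end{theoremb}

Under sharp commutation the cover disappears. This recovers Theorems A and B of \cite{DW}, and Theorems A and B of \cite{Inv}, without their invariance hypothesis.

\begin{corollaryc}
In the setting of Theorem A, suppose that $|\Gamma|>2^{|T|}$, and that $\Gamma$ and $\Delta$ are the images of sharply commuting prerings $\tG$ and $\tD$ of endogenies. Then there is a finite subgroup $F$, fully invariant under $\tG\cup\tD$, such that $A/F$ is definably isomorphic to $\bK^n$ with $\tG$ and $\tD$ acting linearly. If $A$ is connected and $\tG\cup\tD$ consists of endomorphisms, one can take $F=0$.
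\end{corollaryc}

Section~\ref{S:quasi} sets up the category in which we work, and Section~\ref{S:field} produces the field. We prove Theorem~B in Section~\ref{S:B}, Theorem~A in Section~\ref{S:A} and Corollary~C in Section~\ref{S:C}.

The subject originates in Zilber's field theorem; see \cite{Del} for its history and for a finite-dimensional version. Invitti \cite{Inv} also has variants with quasi-endomorphisms on one side, and for groups with finite $n$-torsion for all $n$; we claim no novelty for the easy characteristic zero case of Theorem~B. We borrow the use of minimal images from \cite{DW}, and the passage from a dimension bound to a definable skew field from Wagner \cite{Wa20}. The new ingredients are a dimension bound which tolerates finite errors (Proposition~\ref{p:bound}) and the proof of Theorem~B in positive characteristic. The latter uses additive combinatorics, in a way suggested by the approximate cohomology of Kazhdan and Ziegler \cite{KZ}.

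\section{Quasi-homomorphisms}\label{S:quasi}

We work in a monster model of a complete theory $T$, with $|T|\ge\aleph_0$. Definable means interpretable with parameters. Rings and prerings contain $1$; adjoining it does not affect our hypotheses.

\subsection{Dimension}

We use the axioms of \cite{DW}, which come from \cite{Wa20}.

\begin{definition}
The theory $T$ is \emph{finite-dimensional} if every non-empty definable set $X$ has an automorphism-invariant dimension $\dim X\in\mathbb N$ such that:
\begin{itemize}
\item $\dim X=0$ if and only if $X$ is finite;
\item $\dim(X\cup Y)=\max\{\dim X,\dim Y\}$;
\item $\dim X=\dim Y+d$ whenever there is a definable surjection $X\to Y$ all of whose fibres have dimension $d$.
\end{itemize}
\end{definition}

We assume this from now on. A definable subgroup has finite index exactly when it has full dimension. The dimension of a type-definable set $X$ is the least dimension of a definable superset. By compactness, $\dim X^2=2\dim X$.

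\subsection{The category}\label{s:category}

For subgroups $B,B'$ of a group, write $B\lesssim B'$ if $|B:B\cap B'|$ is finite. They are \emph{commensurable} if $B\lesssim B'\lesssim B$, and \emph{$m$-commensurable} if both indices are at most $m$.

\begin{definition}
Let $A,B$ be definable abelian groups. A \emph{quasi-homomorphism} from $A$ to $B$ is a definable subgroup $\gamma\le A\times B$ whose projection $\dom\gamma$ has finite index in $A$, and whose katakernel $\kat\gamma=\{b:(0,b)\in\gamma\}$ is finite. We write $\gamma[X]$ for the image of $X\subseteq A$, and put $\im\gamma=\gamma[A]$ and $\ker\gamma=\{a:(a,0)\in\gamma\}$.
\end{definition}

Quasi-homomorphisms are added pointwise and composed as relations. Their commensurability classes form a group $\Q(A,B)$, and $\Q(A)=\Q(A,A)$ is a ring \cite[Lemma 3.5]{DoW}. These are the morphisms in the quotient of the abelian category of definable abelian groups by the Serre subcategory of finite groups. So they form an abelian category, whose subobjects are the definable subgroups up to commensurability.

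A class is zero when its image is finite. It is invertible when its kernel is finite and its image has finite index; we then call it an \emph{isogeny}. We always have $\dim\ker\gamma+\dim\im\gamma=\dim A$. We confuse a class with a representative when the choice is irrelevant, and write $C(X)$ for the centraliser of $X$ in $\Q(A)$.

\begin{remark}[Uniformity]
Being a quasi-homomorphism, being commensurable, and having finite intersection all say that certain indices are finite. If such a condition holds throughout a type-definable set of parameters, then by compactness it holds with a single bound on a definable superset. We refer to this as \emph{uniformity}.
\end{remark}

\subsection{Minimality}\label{s:minimality}

\begin{definition}
A subgroup $B\le A$ is \emph{almost invariant} under $X\subseteq\Q(A)$ if $\gamma[B]\lesssim B$ for all $\gamma\in X$. An \emph{image} is a subgroup $\alpha_1[A]+\dots+\alpha_k[A]$, where the $\alpha_i$ are arbitrary quasi-endomorphisms. The group $A$ is \emph{$X$-minimal} if every almost $X$-invariant image is finite or of finite index. We write $(\Gamma,\Delta)$-minimal for $(\Gamma\cup\Delta)$-minimal.
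\end{definition}

\begin{remark}
Absolute minimality in \cite{Inv} imposes the same condition on all definable subgroups, so implies ours. Minimality in \cite{DW} imposes it on the virtually connected subgroups $B$ which are \emph{weakly invariant}, meaning that $\gamma[B]\le B+\kat\gamma$ for the endogenies $\gamma$ concerned. This too implies ours. Indeed, if $A$ is virtually connected then so is any image $B$. If moreover $\gamma[B]\lesssim B$, then the connected group $\gamma[B^\circ]/\kat\gamma$ lies in $(B^\circ+\kat\gamma)/\kat\gamma$, so $B^\circ$ is weakly invariant.
\end{remark}

The next lemma is our form of the reduction to lines in \cite{DW}.

\begin{lemma}[Wedderburn Lemma]\label{l:wedderburn}
Let $X\subseteq\Q(A)$ and $R=C(X)$, and suppose that $A$ is infinite and $(X\cup R)$-minimal. Then there are an almost $X$-invariant definable subgroup $L$ and an $X$-equivariant isogeny $A\to L^k$ such that the centraliser $E$ of $X$ in $\Q(L)$ is a division ring. In particular $R\cong M_k(E)$ is simple.
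\end{lemma}

\begin{proof}
Let $I$ be a non-zero ideal of $R$. A finite sum of groups $\gamma[A]$, with $\gamma\in I$, of maximal dimension is almost invariant under $X\cup R$. So it has finite index, and $I'I=0$ implies $I'=0$. Thus $R$ is prime.

Choose a non-zero $\gamma\in R$ with $L=\gamma[A]$ of least dimension, and $\alpha\in R$ with $\gamma\alpha\gamma\ne0$. By the choice of $L$, the restriction $u$ of $\gamma\alpha$ to $L$ is an isogeny of $L$. So $e=u^{-1}\gamma\alpha$ is an idempotent of $R$ with image $L$. For the same reason every non-zero element of $E\cong eRe$ is an isogeny of $L$, and $E$ is a division ring.

Suppose that $A\cong L^j\oplus A'$ equivariantly, with $A'$ infinite, and let $f\in R$ be the projection to $A'$. By primeness there are $\alpha'\in fRe$ and $\beta\in eRf$ with $\beta\alpha'\ne0$. As $\beta\alpha'$ is invertible in $eRe$, a further copy of $L$ splits off from $A'$. By dimension the process stops.
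\end{proof}

\subsection{Three classical facts}

\begin{fact}[Schlichting \cite{Sch}; see {\cite[Theorem 4.2.4]{Wa00}}]\label{f:schlichting}
Let $\mathcal H$ be a family of pairwise $m$-commensurable subgroups of a group $G$. There is a subgroup commensurable with them which is invariant under every automorphism of $G$ stabilising $\mathcal H$. It is a finite extension of a finite intersection of members of $\mathcal H$, hence definable if they are.
\end{fact}

\begin{fact}[Neumann \cite{Neu}]\label{f:neumann}
In an infinite group, a finite union of cosets of subgroups of infinite index has infinite complement.
\end{fact}

\begin{fact}[Kaplansky, Posner, Rowen; see \cite{Row}]\label{f:PI}
Let $R$ be a prime subring of a matrix ring over a commutative field, and $Z$ its centre. Then $R$ embeds in $R\otimes_Z\Frac Z$, which is finite-dimensional over $\Frac Z$. In particular $|Z|=|R|$ if $R$ is infinite. If $R$ is simple, then $Z$ is a field.
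\end{fact}

\begin{lemma}[Subspace Lemma]\label{l:subspace}
Let $\bK$ be an infinite definable field. A definable subgroup of $\bK^n$ which is almost invariant under all scalars is commensurable with a subspace. An element of $\Q(\bK^n)$ commuting with all scalars is the class of a unique linear map.
\end{lemma}

\begin{proof}
The non-zero scalar multiples of the subgroup are uniformly commensurable. Fact~\ref{f:schlichting} gives a commensurable $\bK^\times$-invariant subgroup, which is a subspace. For the second claim apply this to the graph, noting that a finite $\bK$-vector space is zero.
\end{proof}

\section{Finding the field}\label{S:field}

\subsection{Charts}

Until Section~\ref{s:centre}, $S$ is an infinite definable abelian group and $E$ is a division subring of $\Q(S)$. If $\gamma$ and $\gamma'$ represent distinct elements of $E$, then $\gamma-\gamma'$ has finite kernel, so $\gamma\cap\gamma'$ is finite.

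\begin{definition}
A \emph{family} in $E$ is a uniformly definable family $(\gamma_x)_{x\in X}$ of quasi-endomorphisms with classes in $E$, where $X$ is type-definable. It is a \emph{chart} if the classes are pairwise distinct; its dimension is then $\dim X$. We call $E$ \emph{definable} if it is the set of classes of a chart such that $X$, and the ring operations induced on $X$, are definable.
\end{definition}

\begin{lemma}[Chart Lemma]\label{l:chart}
Every family in $E$ has the same set of classes as some chart.
\end{lemma}

\begin{proof}
By uniformity there are $m$ and a definable $Y\supseteq X$ such that the $\gamma_y$, for $y\in Y$, are quasi-endomorphisms, any two of which either are $m$-commensurable or have at most $m$ points in common. Commensurability is then a definable equivalence relation $\sim$ on $Y$. By Fact~\ref{f:schlichting}, each $c\in Y/{\sim}$ has a definable representative which is invariant over $c$ and the parameters of the family, hence definable over them. By compactness these representatives can be chosen uniformly in $c$. Restrict to $X/{\sim}$.
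\end{proof}

\subsection{The dimension bound}

One usually bounds the dimension of a ring of endomorphisms by evaluating it at a point. Here an element of $E$ is not determined by one value. We use instead a finite configuration of points, which the commuting ring supplies.

\begin{proposition}\label{p:bound}
If $E$ centralises an infinite subset of $\Q(S)$, then every chart in $E$ has dimension at most $\dim S$.
\end{proposition}

\begin{proof}
Let $(\gamma_x)_{x\in X}$ be a chart and $d=\dim S$. By uniformity there is $m$ with $|\gamma_x\cap\gamma_y|\le m$ for all distinct $x,y\in X$. Choose $\delta_0,\dots,\delta_m$ representing distinct classes which commute with $E$. There is a definable $Y\supseteq X$ on which the bound $m$ still holds, and on which $\gamma_x$ is still a quasi-endomorphism commuting in $\Q(S)$ with each $\delta_i$. Put
\[P=\{\bar a=(a,a_0,\dots,a_m): (a,a_i)\in\delta_i\text{ for all }i\},\]
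a group of dimension $d$. For $x\in Y$ put
\[H_x=\{(\bar a,\bar b)\in P^2:(a,b)\in\gamma_x\text{ and }(a_i,b_i)\in\gamma_x\text{ for all }i\}.\]

We claim that $\dim H_x=d$. Consider the group of tuples $(\bar a,\bar b,c_0,\dots,c_m)$ with $\bar a,\bar b\in P$, $(a,b)\in\gamma_x$ and $(a_i,c_i)\in\gamma_x$ for all $i$. Its projection to the coordinate $a$ has finite kernel and an image of finite index in $S$, so it has dimension $d$. Each $c_i-b_i$ lies in the finite group $\im(\gamma_x\delta_i-\delta_i\gamma_x)$. So the equations $c_i=b_i$ define a subgroup of finite index, which is a copy of $H_x$.

For $i\ne j$, the subgroup of $H_x$ given by $a_i=a_j$ projects with finite kernel into $\ker(\delta_i-\delta_j)$, so has dimension less than $d$. Hence the subset $H_x^*\subseteq H_x$ where $a_0,\dots,a_m$ are pairwise distinct has dimension $d$.

A point of $H_x^*\cap H_y^*$ yields $m+1$ distinct points $(a_i,b_i)$ of $\gamma_x\cap\gamma_y$, and forces $x=y$. So the sets $H_x^*$ are pairwise disjoint in $P^2$, and $\dim Y+d\le 2d$.
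\end{proof}

\subsection{Definability}

The following argument adapts \cite[\S3]{Wa20} to charts.

\begin{proposition}\label{p:definable}
Suppose that $E$ centralises an infinite subset of $\Q(S)$ and has an infinite chart. Then $E$ is definable, and finite-dimensional over its centre.
\end{proposition}

\begin{proof}
Take a chart $(\gamma_x)_{x\in X}$ of maximal dimension; this dimension is positive. For $\alpha\in E$, the family $(\gamma_x+\alpha\gamma_z)_{(x,z)\in X^2}$ cannot be a chart, as $\dim X^2>\dim X$. Hence
\begin{equation}\label{e:fraction}
\alpha=(\gamma_{x'}-\gamma_x)(\gamma_z-\gamma_{z'})^{-1}\quad\text{for some }x,x',z,z'\in X\text{ with }z\ne z'.
\end{equation}
So a single family exhausts $E$. By Lemma~\ref{l:chart} we may assume that our chart does.

Choose a definable $Y\supseteq X$ with $\dim Y=\dim X$, on which the $\gamma_y$ are quasi-endomorphisms with distinct classes. By compactness there are a definable $Y'$ with $X\subseteq Y'\subseteq Y$ and a definable map $w\colon Y'^3\to Y$ such that $\gamma_{w(x,y,z)}=\gamma_x+\gamma_y\gamma_z$ in $\Q(S)$. Suppose $y\in Y'\setminus X$. Then $\gamma_y\notin E$, so $(x,z)\mapsto w(x,y,z)$ is injective on $X^2$, hence on a definable superset. This gives $2\dim X\le\dim Y$, which is absurd. Thus $X=Y'$ is definable, and $w$ defines the operations.

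If $E^\times$ is torsion, then $E$ is commutative by Jacobson's theorem. Otherwise, the centre of the centraliser of an element of infinite order is an infinite definable subfield, over which $E$ has finite linear dimension. Then $E$ embeds in a matrix ring over that field, and Fact~\ref{f:PI} applies.
\end{proof}

\begin{corollary}\label{c:countable}
Suppose that $E$ is the centraliser of a countably infinite subring of $\Q(S)$, and that $|E|>|T|$. Then $E$ is definable, and finite-dimensional over its centre.
\end{corollary}

\begin{proof}
Enumerate the subring as $\delta_1,\delta_2,\dots$. Some formula defines representatives $\gamma_a$ of uncountably many distinct elements of $E$. Let $k_0(a)$ bound $|\kat\gamma_a|$ and $|S:\dom\gamma_a|$. For $n\ge1$, let $k_n(a)$ be such that $\gamma_a\delta_n$ and $\delta_n\gamma_a$ are $k_n(a)$-commensurable.

Choose uncountable sets $Y_0\supseteq Y_1\supseteq\cdots$ of these parameters with $k_n$ constant on $Y_n$, and pick distinct $a_j\in Y_j$. Each $m_n=\sup_jk_n(a_j)$ is finite. The partial type asserting all the bounds $m_n$ defines a family in $E$ with infinitely many classes. Conclude by Lemma~\ref{l:chart} and Proposition~\ref{p:definable}.
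\end{proof}

\subsection{The centre}\label{s:centre}

\begin{proposition}\label{p:field}
Under the hypotheses of Theorem A, there are an infinite definable field $\bK_1$ and a ring homomorphism $\bK_1\to\Q(A)$, with uniformly definable representatives, whose image lies in the centre of $C(\Delta)$.
\end{proposition}

\begin{proof}
Replace $\Gamma$ by $C(\Delta)$, and then $\Delta$ by $C(\Gamma)$. The hypotheses persist, and each ring is now the centraliser of the other. By Lemma~\ref{l:wedderburn} both are matrix rings over division rings. In particular $\Delta$ has a countably infinite subring $\Delta_0$ whose non-zero elements are isogenies.

We first show that $\Gamma$ has an infinite centre. Let $S$ be an infinite, almost $\Delta_0$-invariant, definable subgroup of least dimension. Then $\Delta_0$ embeds in $\Q(S)$, and its centraliser $E_0$ there is a division ring by Schur's lemma. Let $B$ be a finite sum of groups $\gamma[S]$, with $\gamma\in\Gamma$, of maximal dimension. It is almost invariant under $\Gamma\cup\Delta_0$. Being a sum of quotients of the simple $\Delta_0$-object $S$, it is $\Delta_0$-equivariantly isogenous to some $S^j$.

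Restriction to $B$ gives a homomorphism $\Gamma\to M_j(E_0)$, which is injective since $\Gamma$ is simple. So $|E_0|>|T|$, and $E_0$ is finite-dimensional over its centre by Corollary~\ref{c:countable}. By Fact~\ref{f:PI}, the centre of $\Gamma$ is an infinite field.

Let $Z_0$ be a countably infinite subfield of this centre. Then $C(Z_0)\supseteq\Gamma\cup\Delta$, so Lemma~\ref{l:wedderburn} applies to $Z_0$. It gives an isogeny $A\to L^k$ with $C(Z_0)\cong M_k(E_1)$, where $E_1$ is the centraliser of $Z_0$ in $\Q(L)$. Again $|E_1|>|T|$, so $E_1$ is definable, with infinite centre $\bK_1$. The diagonal action of $\bK_1$ on $L^k$ is central in $C(Z_0)$. It thus commutes with $\Delta$ and with $\Gamma=C(\Delta)$.
\end{proof}

\section{Proof of Theorem B}\label{S:B}

We repeat the statement.

\begin{theoremb}
In a finite-dimensional theory, let $\bK$ be an infinite definable field, $A$ a definable abelian group, and $\rho\colon\bK\to\Q(A)$ a ring homomorphism represented by a uniformly definable family $(\rho_t)_{t\in\bK}$. Then there is an isogeny from $A$ to some $\bK^n$ under which $\rho$ becomes scalar multiplication.
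\end{theoremb}

We may replace $A$ by any isogenous group. Note that $\rho_s-\rho_t$ is an isogeny for $s\ne t$. Characteristic zero is settled by counting. In characteristic $p$ we construct additive maps $\bK\to A$ with no regard for definability (Section~\ref{s:capture}). We then compare them with their conjugates under automorphisms and scalars (Section~\ref{s:conjugates}), to show that some of them are nearly definable and equivariant (Section~\ref{s:endB}).

\subsection{Characteristic zero}

Multiplication by any $n\ge1$ is an isogeny of $A$. So the torsion subgroup $A_0$ is countable, and $N=\bigcap_n nA$ has index at most $2^{\aleph_0}$. By saturation $|\bK|>2^{2^{\aleph_0}}$.

There are $s\ne t$ with $\rho_s\cap A_0^2=\rho_t\cap A_0^2$. This group is finite, and it projects onto a subgroup of finite index in $A_0$. So $A_0$ is finite, and we may assume that $A$ is torsion-free.

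Now $\rho_t$ is a homomorphism defined on a subgroup of finite index. Its domain contains $N$, and it maps $N$ into $N$. Two distinct $s,t$ induce the same partial map on $A/N$, so $\im(\rho_s-\rho_t)\le N$ and $N$ has finite index. Since $|A:n^kA|=|A:nA|^k$, it follows that $A$ is divisible.

Thus $A$ has no non-trivial finite subgroup or quotient. Each class in $\Q(A)$ then consists of a single endomorphism, so $\rho$ makes $A$ a definable $\bK$-vector space. Its linear dimension is at most $\dim A$, and the theorem follows.

\subsection{Positive characteristic: the reduction}

Let $\bK$ have characteristic $p>0$. Then $pA$ is finite, so the kernel of multiplication by $p$ has finite index. We may thus assume that $pA=0$. \emph{Rank} and \emph{codimension} will refer to $\bF_p$-vector spaces. Call $\varphi\in\Q(\bK,A)$ \emph{equivariant} if $\rho_k\varphi=\varphi k$ for all $k\in\bK$, and similarly for $\Q(\bK^n,A)$.

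\begin{proposition}\label{p:onemap}
Let $B\le A$ be a definable subgroup of infinite index, almost invariant under $\rho(\bK)$. Then there is an equivariant $\varphi\in\Q(\bK,A)$ with $\im\varphi\not\lesssim B$.
\end{proposition}

This implies Theorem B. Indeed, take an equivariant $\psi\in\Q(\bK^n,A)$ with finite kernel and $n\ge0$ maximal. If $B=\im\psi$ has infinite index, take $\varphi$ as above. By Lemma~\ref{l:subspace}, the kernel of $(\psi,\varphi)\colon\bK^{n+1}\to A$ is commensurable with a subspace, which meets $\bK^n\times0$ trivially. If that subspace were non-zero, it would project onto the last coordinate, giving $\im\varphi\lesssim B$. So it is zero, against the maximality of $n$. Hence $\psi$ is an isogeny.

We now fix $B$, and a finite tuple $\bar c$ over which $\bK$, $A$, $B$ and $(\rho_t)$ are defined. For each $t$, choose a linear section of $\rho_t\to\dom\rho_t$ and extend it linearly to $A$. This gives an endomorphism $f_t$ of $A$, in general not definable, whose graph is commensurable with $\rho_t$ with a bound independent of $t$. By uniformity there is an integer $r$ such that for all $s,t\in\bK$:
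\begin{itemize}
\item[(a)] $f_{s+t}-f_s-f_t$ and $f_{st}-f_sf_t$ have rank at most $r$;
\item[(b)] $\sigma f_t\sigma^{-1}-f_{\sigma(t)}$ has rank at most $r$, for every automorphism $\sigma$ of the model fixing $\bar c$;
\item[(c)] if $s\ne t$, and $U\le A$ satisfies $U\cap B=0$ and $(f_s-f_t)(U)\le B$, then $|U|\le p^r$.
\end{itemize}
For (c), note that the inverse of $\rho_s-\rho_t$ is the class of $\rho_{1/(s-t)}$, under which $B$ is almost invariant.

\subsection{Capturing the action}\label{s:capture}

We use the following standard consequence of the Balog--Szemer\'edi--Gowers theorem and Ruzsa's theorem on groups of bounded exponent \cite{TV,Ru}.

\begin{fact}\label{f:BSG}
For every $\delta>0$ there is $\varepsilon=\varepsilon(p,\delta)>0$ with the following property. Let $H$ and $V$ be $\bF_p$-vector spaces, with $H$ finite. If $g\colon H\to V$ satisfies $g(s+t)=g(s)+g(t)$ for at least $\delta|H|^2$ pairs $(s,t)$, then there are $\varphi\in\Hom(H,V)$ and $w\in V$ such that $g(t)=\varphi(t)+w$ for at least $\varepsilon|H|$ values of $t$.
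\end{fact}

Indeed, those theorems place a positive proportion of the graph of $g$ in a coset of a subspace of $H\times V$ of size $O(|H|)$. That subspace meets $0\times V$ in $O(1)$ points, so is covered by $O(1)$ cosets of the graph of a linear map. All constants depend only on $p$ and $\delta$.

Below, $\Hom(\bK,A)$ is the group of all additive maps. For $\Lambda\le\Hom(\bK,A)$, write $\Lambda(t)=\{\varphi(t):\varphi\in\Lambda\}$.

\begin{definition}
Let $U\le A$ be finite. A finite subgroup $\Lambda\le\Hom(\bK,A)$ \emph{captures $U$ with loss $R$} if there is a finite $W\le A$ such that, for every $t\in\bK$, the subgroup
\[\{a\in U: f_t(a)\in\Lambda(t)+W\}\]
has codimension at most $R$ in $U$.
\end{definition}

The next lemma is a weak form of the stability of homomorphisms in the rank metric, studied in \cite{KZ} and \cite[Corollary 19]{Mi}. The weak form has a short proof in every characteristic.

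\begin{lemma}[Capture Lemma]\label{l:capture}
There is $R$, depending only on $p$ and $r$, such that every finite $U\le A$ is captured with loss $R$ by some $\Lambda$.
\end{lemma}

\begin{proof}
Put $\delta=p^{-r}/2$, $\eta=\delta\,\varepsilon(p,\delta)$, $\ell=\lceil2/\eta\rceil$ and $R=\lceil2\log_p\ell\rceil+2r$. We first obtain the required property for $t$ in a finite additive subgroup $H\le\bK$.

By (a), for each $(s,t)\in H^2$ a proportion at least $2\delta$ of the $a\in U$ satisfy $f_{s+t}(a)=f_s(a)+f_t(a)$. So for a proportion at least $\delta$ of the $a\in U$, Fact~\ref{f:BSG} applies to $t\mapsto f_t(a)$, giving $\varphi_a$ and $w_a$. Set $\varphi_a=0$ and $w_a=0$ for the other $a$. The set
\[\Sigma=\{(t,a)\in H\times U:f_t(a)=\varphi_a(t)+w_a\}\]
has density at least $\eta$. Extend each $\varphi_a$ additively to $\bK$, and let $\Lambda$ be their span. Call $t\in H$ \emph{good} if $\{a\in U:f_t(a)\in\Lambda(t)\}$ has codimension at most $R-r$.

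We claim that for any $x_1,\dots,x_\ell\in H$, some $x_j-x_i$ with $i<j$ is good. The densities of the sets $\Sigma-(x_i,0)$ add up to at least $2$. By inclusion--exclusion, two of them, say for $i<j$, meet in density at least $\ell^{-2}$. So there is $s\in H$ such that a proportion at least $\ell^{-2}$ of the $a\in U$ satisfy
\[(f_{s+x_j}-f_{s+x_i})(a)=\varphi_a(x_j-x_i).\]
The subgroup of $U$ which $f_{s+x_j}-f_{s+x_i}$ maps into $\Lambda(x_j-x_i)$ thus has index at most $\ell^2$. The claim follows from (a).

Take a longest sequence $x_1,\dots,x_m$ in $H$ such that no $x_j-x_i$ with $i<j$ is good. Then $m<\ell$. Put $W=\sum_i\bigl(f_{x_i}(U)+\Lambda(x_i)\bigr)$. For every $t\in H$ some $t-x_i$ is good. So for $a$ in a subgroup of codimension at most $R$ in $U$,
\[f_t(a)=f_{x_i}(a)+f_{t-x_i}(a)\in f_{x_i}(U)+\Lambda(t-x_i)\subseteq\Lambda(t)+W.\]

The sizes of $\Lambda$ and $W$ are bounded independently of $H$. Take an ultrafilter on the finite subgroups $H\le\bK$ which contains every set $\{H:t\in H\}$. The ultralimits of the $\varphi_a$ and of $W$ have the required property for all $t\in\bK$, except that they take values in an ultrapower $A^*$ of $A$. Apply an $\bF_p$-linear retraction $A^*\to A$. It fixes each $f_t(a)$, so preserves the property.
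\end{proof}

\subsection{Conjugates}\label{s:conjugates}

Fix a finite $U\le A$ with
\[U\cap B=0\quad\text{and}\quad|U|>p^{3R+3r},\]
and $\Lambda$ capturing $U$ with loss $R$. Add the elements of $U$ to $\bar c$.

Expand the model by the function $(t,a)\mapsto f_t(a)$ and by the members of $\Lambda$. Pass to an $\aleph_1$-saturated elementary extension whose reduct to the original language is strongly $\aleph_1$-homogeneous. Definability, types and automorphisms still refer to the original language, unless we say otherwise. The uniform commensurability of $f_t$ with $\rho_t$ persists, as do (a)--(c) and the capture property.

It is enough to prove Proposition~\ref{p:onemap} in this extension. Indeed, by uniformity, a witness $\varphi$ is an instance of a formula whose parameters satisfy a partial type over $\bar c$ expressing the conclusion. That partial type is realised in the original monster model.

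For $\varphi,\varphi'\in\Hom(\bK,A)$, write $\varphi\approx\varphi'$ if $\varphi-\varphi'$ has finite rank; equivalently, if their graphs are commensurable. Call $\varphi$, or its graph, \emph{tame} if the graph is commensurable with a definable subgroup. The following argument is in the spirit of the Chang--Makkai theorem.

\begin{lemma}[Tameness Lemma]\label{l:tame}
There is an automorphism $\sigma$ fixing $\bar c$ such that every $\varphi\in\Lambda$ which is $\approx$-equivalent to a member of $\sigma\Lambda\sigma^{-1}$ is tame.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the finite set of graphs of members of $\Lambda$. We shall find $\sigma$ such that, whenever $P\in\mathcal P$ is not tame, $\sigma(P)$ is commensurable with no member of $\mathcal P$. This suffices, because automorphisms preserve tameness.

Starting from the identity on $\bar c$, we build an increasing chain of finite elementary maps, visiting each non-tame $P\in\mathcal P$ infinitely often. At a visit to $P$ we add a point $x\in P$ to the domain, so that its image is incongruent to the images of all earlier points modulo every member of $\mathcal P$. If this is always possible, any automorphism extending the union of the chain is as required.

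Suppose it is impossible at some visit to $P$, and let $\tau$ be the current map, with domain $\bar a$. The forbidden images form a finite union $\Omega$ of cosets of members of $\mathcal P$. For each $x\in P$, every realisation of $\tau(\tp(x/\bar a))$ lies in $\Omega$. Both $P$ and $\Omega$ are definable in the saturated expansion. So by compactness, used twice, there is an $\bar a$-definable set $Y\supseteq P$ whose conjugate under $\tau$ lies in $\Omega$. Extending $\tau$ to an automorphism and pulling back, we get
\[P\subseteq Y\subseteq\bigcup_{j=1}^n(z_j+P_j),\]
where the $P_j$ are graphs of additive maps $\bK\to A$.

If $P_j$ is not commensurable with $P$, then $P\cap P_j$ has infinite index in $P$. By Fact~\ref{f:neumann} there are $y_0,\dots,y_n\in P$ which are pairwise incongruent modulo every such $P_j$. Put $Y'=\bigcap_i(Y-y_i)$, a definable set containing $P$. If $y\in Y'$, then two of the points $y+y_i$ lie in the same coset $z_j+P_j$, so this $P_j$ is commensurable with $P$. Hence $Y'$ is covered by finitely many cosets of $P$.

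As $\bK\times A$ has exponent $p$, there is a finite subgroup $\Phi$ with $P\subseteq Y'\subseteq P+\Phi$. Then $P+\Phi=Y'+\Phi$ is a definable group and $P$ is tame, a contradiction.
\end{proof}

For $k\in\bK^\times$ put $(k*\varphi)(t)=f_k\varphi(k^{-1}t)$. By (a), this defines an action of $\bK^\times$ on $\Hom(\bK,A)/{\approx}$. Call $\varphi$ \emph{balanced} if its class is fixed. A definable subgroup commensurable with the graph of a balanced map is an equivariant quasi-homomorphism.

\begin{lemma}[Balance Lemma]\label{l:balance}
There is $k\in\bK^\times$ such that every $\varphi\in\Lambda$ which is $\approx$-equivalent to a member of $k*\Lambda$ is balanced.
\end{lemma}

\begin{proof}
Let $\psi\in\Lambda$ be unbalanced. By (a), the stabiliser of its class, together with $0$, is a proper subfield of $\bK$. So the stabiliser has infinite index in $\bK^\times$. For $\varphi\in\Lambda$, the set $\{k:k*\psi\approx\varphi\}$ is empty or a coset of this stabiliser. By Fact~\ref{f:neumann} some $k$ avoids all these sets, for all unbalanced $\psi\in\Lambda$. Then $\varphi\approx k*\psi$, with $\varphi,\psi\in\Lambda$, forces $\psi$ to be balanced, and so $\varphi$ too.
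\end{proof}

\subsection{End of the proof}\label{s:endB}

\begin{proof}[Proof of Proposition~\ref{p:onemap}]
We need a tame balanced $\varphi\in\Lambda$ with $\im\varphi\not\lesssim B$. Suppose there is none.

Take $\sigma$ and $k$ from the last two lemmas, and put $\Lambda'=\sigma\Lambda\sigma^{-1}$ and $\Lambda''=k*\Lambda$. Both capture $U$ with loss $R+r$. For $\Lambda'$ this follows from (b), as $\sigma$ fixes $U$ pointwise. For $\Lambda''$ it holds because $f_t-f_kf_{t/k}$ has rank at most $r$. Let $W$ be a finite group witnessing all three captures, and so large that $\im\varphi\le B+W$ for every tame balanced $\varphi\in\Lambda$. For each $t\in\bK$ there is then $U_t\le U$, of codimension at most $3R+2r$, with
\[f_t(U_t)\subseteq(\Lambda(t)+W)\cap(\Lambda'(t)+W)\cap(\Lambda''(t)+W).\]
In particular $|U_t|>p^r$.

If $\psi\in\Lambda+\Lambda'+\Lambda''$ has infinite rank, then $\psi^{-1}(W)$ has infinite index in $\bK$. By Fact~\ref{f:neumann}, infinitely many $t$ lie in none of these subgroups. Take such a $t$, and $a\in U_t$. Modulo $W$ we have
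\[f_t(a)\equiv\varphi(t)\equiv\varphi'(t)\equiv\varphi''(t)\]
for some $\varphi\in\Lambda$, $\varphi'\in\Lambda'$ and $\varphi''\in\Lambda''$. The choice of $t$ gives $\varphi\approx\varphi'$ and $\varphi\approx\varphi''$. So $\varphi$ is tame and balanced, whence $f_t(a)\in B+W$.

There are only finitely many possibilities for $U_t$ and for the induced map $U_t\to(B+W)/B$. So there are $s\ne t$ with $U_s=U_t$ and $(f_s-f_t)(U_t)\le B$. This contradicts (c).
\end{proof}

This completes the proof of Theorem B.

\section{Linearisation (proof of Theorem A)}\label{S:A}

\subsection{The precise statement}

We can now identify the field and both centralisers.

\begin{theorema}
In a finite-dimensional theory $T$, let $A$ be a definable abelian group, and let $\Gamma$ and $\Delta$ be commuting subrings of $\Q(A)$ such that $A$ is $(\Gamma,\Delta)$-minimal. Suppose that $|\Gamma|>|T|$ and that $\Delta$ is infinite. Put $\Gamma'=C(\Delta)\supseteq\Gamma$ and $\Delta'=C(\Gamma')\supseteq\Delta$.

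Then the centre $\bK$ of $\Gamma'$ is an infinite definable field. There is an isogeny from $A$ to some $\bK^n$ under which $\Gamma'$ and $\Delta'$ become central simple subalgebras of $M_n(\bK)$, and $\Gamma'\otimes_\bK\Delta'\cong M_n(\bK)$.
\end{theorema}

\begin{proof}
Take $\bK_1$ from Proposition~\ref{p:field}. By Theorem B we may assume that $A$ is a finite-dimensional definable $\bK_1$-vector space. Since $\bK_1$ is central in $\Gamma'$, it commutes with $\Gamma'\cup\Delta'$. By Lemma~\ref{l:subspace} these rings consist of $\bK_1$-linear maps.

The ring $\Gamma'$ is simple by Lemma~\ref{l:wedderburn}. Its centre $\bK$ is thus a finite field extension of $\bK_1$ inside $\End_{\bK_1}(A)$. So $\bK$ is definable, and $A$ is a definable $\bK$-vector space. Now $\Gamma'$ is a central simple subalgebra of $\End_\bK(A)$ with centraliser $\Delta'$, and the double centraliser theorem gives the rest.
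\end{proof}

\begin{remark}
Commutation in $\Q(A)$ passes to almost invariant definable subgroups and to the quotients by them. For arbitrary commuting $\Gamma,\Delta\le\Q(A)$, the group $A$ has a finite series of such subgroups with minimal factors. Theorem A linearises each factor on which $\Gamma$ induces more than $|T|$ classes and $\Delta$ infinitely many.
\end{remark}

\subsection{Optimality}\label{s:optimal}

\begin{remarks}\leavevmode
\begin{enumerate}
\item \emph{A finite cover may be needed.} Let $A$ be the additive group of an algebraically closed field $\bK$ of characteristic $p$, and $\wp(x)=x^p-x$. The endogenies
\[\gamma_t=\wp t\wp^{-1}=\{(\wp(x),\wp(tx)):x\in\bK\}\]
represent a field $\Gamma=\Delta\le\Q(A)$ satisfying the hypotheses of Theorem A. Being connected, $\gamma_t$ is contained in every representative of its class, and its katakernel contains $\wp(t)$. So if $F$ is finite and the class of $\gamma_t$ is induced by an endomorphism of $A/F$, then $\wp(t)\in F$. No finite $F$ works for all $t$.

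\item \emph{The bound $|\Gamma|>|T|$ is optimal.} Let $T$ be the theory of non-zero vector spaces over an infinite field $k$, and $\Gamma=\Delta=k$. Then $|\Gamma|=|T|$, and no infinite field is interpretable (compare \cite[\S3.2]{Wa20}).

\item \emph{The ring $\Delta$ must be infinite.} With $A$ as in (1) and $q$ a power of $p$, let $\Delta=\bF_q$ and let $\Gamma$ be generated by the scalars and $x\mapsto x^q$. Then $\Gamma$ is an infinite domain with finite centre. By Fact~\ref{f:PI} it embeds in no matrix ring over a commutative field.

There may even be no field at all. Baudisch's group $G$ \cite{Bau} is connected, nilpotent of class $2$ and of Morley rank $2$, and interprets no infinite field. The maps $x\mapsto[a,x]$ give unboundedly many classes of isogenies $G/Z(G)\to Z(G)$. So the strongly minimal group $A=G/Z(G)$ has $\Q(A)$ unbounded.
\end{enumerate}
\end{remarks}

\section{Sharp commutation (proof of Corollary C)}\label{S:C}

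A \emph{prering} of endogenies is a set of endogenies closed under sum, difference and composition. Two endogenies \emph{commute sharply} if $\im(\gamma\delta-\delta\gamma)\le\kat\gamma+\kat\delta$. In that case $\kat\gamma$ is weakly $\delta$-invariant, and $\gamma[N]$ is weakly $\delta$-invariant whenever $N$ is \cite[Invariance Lemma]{DW}. A subgroup $N$ is \emph{fully} $\gamma$-invariant if $\gamma[N]\le N$. The counting in the first two steps below follows \cite[\S2.1]{DW} and \cite{Inv}.

\begin{proof}[Proof of Corollary C]
Let $\theta$ be an isogeny from $A$ to $V=\bK^n$ as in Theorem A, and regard $\Gamma$ and $\Delta$ as subrings of $\End_\bK(V)$. Choose a countable prering $\tD_0\subseteq\tD$ whose image $\Delta_0$ is infinite and has the same $\bK$-span as $\Delta$. Every subspace of $V$ is an image, so $V$ has no proper non-zero subspace invariant under $\Gamma\cup\Delta_0$. The common kernel in $V$ of a non-zero ideal of $\Gamma$ or of $\Delta_0$ is therefore zero. Hence:
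\begin{itemize}
\item[$(\dagger)$] every such ideal has finitely many members whose kernels in $A$ have finite intersection.
\end{itemize}

\emph{Step 1: a countable weakly $\tG$-invariant subgroup $N$ is finite.} There are $\gamma,\gamma'\in\tG$ with distinct classes and $\gamma\cap N^2=\gamma'\cap N^2$. This relation has domain $N$, so $N\le\ker(\gamma-\gamma')$. The classes of those $\gamma$ for which $\gamma[N]$ is finite thus form a non-zero ideal of $\Gamma$. Each of their kernels meets $N$ in a subgroup of finite index, so $N$ is finite by $(\dagger)$.

\emph{Step 2: the group $F$.} Put $F_0=\sum_{\delta\in\tD}\kat\delta$. Every countable subsum is weakly $\tG$-invariant, so $F_0$ is finite. It is fully $\tD$-invariant, as $\delta[\kat\delta']=\kat(\delta\delta')$. Let $F$ be the sum of all finite weakly $\tD$-invariant subgroups. It contains the katakernels of all members of $\tG\cup\tD$, and is fully invariant under $\tG\cup\tD$.

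Let $N\ge F_0$ be finite and weakly $\tD$-invariant. Then $\tD_0$ acts on $N/F_0$ by endomorphisms, and the classes of the elements acting as zero form a non-zero ideal of $\Delta_0$. By $(\dagger)$, $N$ lies in a finite group of the form $\bigcap_{i\le m}\delta_i^{-1}[F_0]$ with $\delta_i\in\tD_0$. There are only countably many such groups. So $F$ is countable, and finite by Step 1.

\emph{Step 3: a field of automorphisms.} Put $A'=A/F$, and view $\theta$ as an isogeny $A'\to V$. The prerings act on $A'$ by commuting endomorphisms, and $A'$ has no non-zero finite $\tD$-invariant subgroup. An element of $\tG$ with finite image therefore acts as zero, so the ring $\Gamma$ itself acts on $A'$. It is prime by $(\dagger)$, so its centre $Z$ has cardinality $|\Gamma|$ by Fact~\ref{f:PI}.

Let $D$ be the centraliser of $\Gamma\cup\Delta$ in $\End_\bK(V)$. It is a definable division algebra containing $Z$. So a non-zero $z\in Z$ is an isogeny. It is injective on $A'$, its kernel being $\tD$-invariant.

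The product of the finite rings $\End(A'/z^jA')$ has size at most $2^{\aleph_0}$. So some non-zero $z'\in Z$ maps $A'$ into $\bigcap_jz^jA'$, and this intersection has finite index. As $|A':z^jA'|=|A':zA'|^j$, it follows that $z$ is onto. Thus $\Frac Z$ acts on $A'$ by definable endomorphisms commuting with $\tG\cup\tD$.

\emph{Step 4: correcting $\theta$.} Let $Z_0$ be a countably infinite subfield of $\Frac Z$. Let $E$ be the ring of definable $Z_0$-linear endomorphisms of $A'$ whose class lies in $D$. Since finite $Z_0$-vector spaces are zero, $E$ is a division ring and embeds in $D$. It is invariant over a countable set and has more than $2^{|T|}$ elements. So infinitely many of its members have canonical parameters, for one formula, of the same type over that set. This type gives an infinite chart consisting of members of $E$.

By Proposition~\ref{p:bound} there is such a chart of maximal dimension. The argument for \eqref{e:fraction} then expresses every member of $E$ as a quotient of two differences from this chart. So $E^\times$ acts on $A'\times V$ through a uniformly definable family of automorphisms, with a type-definable set of parameters.

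These automorphisms take $\theta$ to commensurable subgroups, with a single bound by uniformity. By Fact~\ref{f:schlichting} we may replace $\theta$ by an $E^\times$-invariant representative. It is then a $Z_0$-subspace of $A'\times V$, hence the graph of an isomorphism. If $\gamma\in\tG\cup\tD$ corresponds to $\bar\gamma\in\End_\bK(V)$, then $\theta\gamma-\bar\gamma\theta$ is $Z_0$-linear with finite image, so is zero. This proves the first claim.

\emph{Step 5: the connected case.} Suppose that $A$ is connected and that $\tG\cup\tD$ consists of endomorphisms. Then $\Gamma$ acts on $A$ itself, and some non-zero $z\in Z$ kills the finite group $F$. Being an isogeny of a connected group, $z$ is onto. Since $z^{-1}(F)$ is finite and $\tD$-invariant, it lies in $F$. Hence $F=z(z^{-1}(F))=0$.
\end{proof}

\end{document}
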